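\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\WF}{W\!F}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}

\title{Recurrence of singularities for long-range perturbed harmonic oscillators, and its Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic oscillator with a nontrapping perturbation $O(|x|^{-\mu})$ of the metric and a perturbation $O(|x|^{2-\mu})$ of the potential, for any $\mu>0$. Let $T_\mu=\pi\lceil 1/(1-\mu)\rceil$ if $\mu<1$, and $T_\mu=\infty$ otherwise. At each resonant time $N\pi<T_\mu$, the wave front set of the fundamental solution is shown to be the high energy limit of the graph of the classical flow. On about the first half of this time range, the flow gives an explicit criterion for the singularities of every solution. For $|t|<T_\mu$, wave front sets are unaffected by potentials of order zero. This bound is sharp in dimension $n\geq2$: at any time $t\geq T_\mu$, a smooth compactly supported potential can create singularities without changing the high energy classical dynamics.
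\end{abstract}

\section{Introduction}

Our subject is the operator
\[
H=-\frac12\sum_{j,k=1}^n\pa_{x_j}a_{jk}(x)\pa_{x_k}+\frac12|x|^2+V(x)
\]
on $L^2(\re^n)$. Mao and Nakamura \cite{MN} described the singularities of $u(t)=e^{-itH}u_0$ for $|t|\leq\pi$ when the perturbation is short-range, which means $\mu>1$ below. We allow long-range perturbations, and we follow the singularities through repeated returns.

\begin{ass}
(i) The functions $a_{jk}$ and $V$ are real and smooth, and $(a_{jk}(x))$ is symmetric and positive definite. For some $\mu>0$ and all $\alpha$,
\[
|\pa^\alpha(a_{jk}(x)-\delta_{jk})|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\]
(ii) The metric is nontrapping: $|x(t)|\to\infty$ as $t\to\pm\infty$ on each Hamilton trajectory of $\frac12\sum a_{jk}\xi_j\xi_k$ with $\xi\neq0$.
\end{ass}

The operator is essentially self-adjoint on $C_0^\infty(\re^n)$, and $H$ stands for its closure. Let $p=\frac12\sum a_{jk}\xi_j\xi_k+\frac12|x|^2+V$ and $\mathcal J_\lambda(x,\xi)=(x,\lambda\xi)$. The classical flow at momenta of size $1/h$ is
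\[
\Phi^h_t=\mathcal J_h\circ\exp(tH_p)\circ\mathcal J_{1/h}.
\]
We write $\re^{2n}\setminus0=\{(x,\xi):\xi\neq0\}$, and $b^w=b^w(x,hD_x)$ for the semiclassical Weyl quantization. A \emph{test symbol} is a real function in $C_0^\infty(\re^{2n}\setminus0)$ independent of $h$. We put
\[
\gamma=\max(1-\mu,0),\qquad T_\mu=\pi\lceil1/\gamma\rceil\in[2\pi,\infty].
\]
Thus $|t|<T_\mu$ if and only if $\lfloor|t|/\pi\rfloor\gamma<1$. Assumption~A is in force throughout, and $u_0\in L^2(\re^n)$.

The first theorem expresses the wave front set of $u(t)$ through $u_0$ and the classical flow. It holds at all times if $\mu\geq1$.

\begin{thm}\label{T1}
Let $N\geq0$ be an integer with $(2N+1)\gamma<1$, let $|t|<(N+1)\pi$, and let $z_0\in\re^{2n}\setminus0$. Then $z_0\notin\WF(u(t))$ if and only if there is a test symbol $f$ with $f(z_0)\neq0$ and
\[
\|(f\circ\Phi^h_t)^wu_0\|=O(h^\infty)\quad\text{as }h\to0.
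\]
\end{thm}

We turn to the resonant times. For long-range perturbations $\Phi^h_{N\pi}$ need not converge, so we use the limit set of its graph. Let $\Gamma_N$ consist of the pairs $(z_1,z_0)\in(\re^{2n}\setminus0)^2$ for which there are $h_i\to0$ and $z^{(i)}\to z_0$ with $\Phi^{h_i}_{N\pi}(z^{(i)})\to z_1$. Let $E(t)$ be the distribution kernel of $e^{-itH}$. As usual, $\WF'$ is the wave front set with the sign of the second covector reversed.

\begin{thm}\label{T2}
Let $N\geq1$ be an integer with $N\gamma<1$.

(i) We have $\WF'(E(N\pi))=\Gamma_N$. In particular, $\WF(u(N\pi))\subset\Gamma_N\circ\WF(u_0)$ if $u_0$ has compact support.

(ii) Let $z_0,z_1\in\re^{2n}\setminus0$. Suppose that $\Phi^h_{N\pi}(z)\to z_1$ as $(z,h)\to(z_0,0)$, and that $\Phi^h_{-N\pi}(z)\to z_0$ as $(z,h)\to(z_1,0)$. Then, for every $u_0$,
\[
z_1\in\WF(u(N\pi))\iff z_0\in\WF(u_0).
\]
\end{thm}

\begin{rem}
The first recurrence, $N=1$, is covered for every $\mu>0$. In that case the proof of (ii) needs only that $z_1$ is backward nontrapping and $z_0$ is forward nontrapping. For $\mu>1$ the limits are given by the classical scattering maps, and (ii) becomes \cite[Theorem 1.3]{MN}.
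\end{rem}

One would like a description of $\WF(u(t))$ by the high energy classical dynamics for all $t$ and all $\mu>0$. Such a description cannot distinguish two operators whose flows agree in the high energy limit. The next two theorems determine exactly when this becomes an obstruction for compactly supported changes of the potential.

\begin{thm}\label{T3}
Let $N\geq1$ be an integer and $0\leq\kappa<1-N\gamma$. Let $W$ be real and smooth, with $|\pa^\alpha W(x)|\leq C_\alpha\jap{x}^{\kappa-|\alpha|}$ for all $\alpha$. Then, for $|t|<(N+1)\pi$,
\begin{equation}\label{stab}
\WF(e^{-it(H+W)}u_0)=\WF(e^{-itH}u_0).
\end{equation}
\end{thm}

\begin{thm}\label{T4}
Let $n\geq2$, $0<\mu<1$ and $|t|\geq T_\mu$. There are an operator $H$ satisfying Assumption~A and a real $W\in C_0^\infty(\re^n)$ with the following properties.

(i) If $\tilde\Phi^h_t$ is the rescaled flow of $p+W$, then $\tilde\Phi^h_t\circ\Phi^h_{-t}\to\mathrm{id}$ locally uniformly on $\re^{2n}\setminus0$ as $h\to0$.

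(ii) For some $u_0\in L^2(\re^n)$, the function $e^{-itH}u_0$ vanishes near a point of the singular support of $e^{-it(H+W)}u_0$.
\end{thm}

\begin{cor}
Let $n\geq2$, $\mu>0$ and $t\in\re$. Then \eqref{stab} holds for all $H$ satisfying Assumption~A with exponent $\mu$, all real $W\in C_0^\infty(\re^n)$ and all $u_0$ if and only if $|t|<T_\mu$.
\end{cor}

\begin{rem}
Sharpness is proved for \eqref{stab}. We do not claim that the ranges in Theorems \ref{T1} and \ref{T2} are optimal. For $\mu<1$, we have no criterion as explicit as Theorem~\ref{T1} for general data at the remaining times $|t|<T_\mu$.
\end{rem}

The threshold has a simple explanation. A particle leaving the origin with momentum $1/h$ comes back after time $\pi$ with a displacement of size up to $h^{-\gamma}$, which depends on its direction. The metric turns a displacement into a change of direction. So each half period can magnify angles by $h^{-\gamma}$, and the diffraction angle $h$ becomes visible when $N\gamma\geq1$. In this sense $T_\mu$ is an Ehrenfest time.

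Recurrence of singularities under potential perturbations goes back to Zelditch \cite{Ze} and Weinstein \cite{We}; see also Kapitanski, Rodnianski and Yajima \cite{KRY}. Doi \cite{Do} found the shift caused by potentials of linear growth, and Doll \cite{Dl} treated isotropic pseudodifferential operators. Doi also showed that a compactly supported potential can create weaker singularities for \emph{anisotropic} oscillators. For the isotropic oscillator with the flat metric, Ito and Kato \cite{IK} characterized the wave front set along classical trajectories for all $\mu>0$ and all times. This partly answered a conjecture of Yajima, recalled in \cite{IK}, that singularities follow high energy limits of classical orbits. Theorem~\ref{T4} shows that variable coefficients change the picture.

For variable coefficients without the harmonic potential we refer to \cite{CKS,HW,Na1,Na2}. The form of the criterion in Theorem~\ref{T1} is that of Nakamura \cite{Na2}. Wunsch \cite{Wu} studied harmonic oscillators on scattering manifolds, and Ito and Tagawa \cite{IT} recently treated space-time singularities for $\mu>1$ and $|t|<\pi$. The works closest to ours are \cite{MN} and Mao \cite{Ma}. The latter handles long-range perturbations at non-resonant times by a modified propagator, and the case $N=0$ of Theorem~\ref{T1} should be credited to it. Our concern is the repeated scattering by the metric, where the derivatives of the flow grow like powers of $1/h$.

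Several ideas are borrowed. The interaction picture, and the comparison of two ends of a trajectory at an intermediate time, come from \cite{MN}. Egorov theorems up to the Ehrenfest time are familiar from \cite{BR}, and the doubling of that time by propagating in both directions from \cite{AN}. Section~4 uses a semiclassical form of Kasparov's lemma on pseudolocal operators \cite{HR}.

Section~2 estimates the classical flow. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section~3, and Theorem~\ref{T4} in Section~4.

\medskip
We write $\jap{x}=(1+|x|^2)^{1/2}$. The parameter $h$ is always small, constants are independent of it, and $A\asymp B$ means $cB\leq A\leq CB$. Estimates of operators refer to the norm on $L^2$ unless stated otherwise. We use the semiclassical calculus as in \cite{Zw}. In particular, $z_0\notin\WF(u)$ if and only if $\|f^wu\|=O(h^\infty)$ for some test symbol with $f(z_0)\neq0$, and then this holds for all $f$ supported close to $z_0$.

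\section{The classical flow at high energy}

The conditions on $\gamma$ in Theorems \ref{T1}, \ref{T2} and \ref{T3} are strict inequalities. We may therefore replace an exponent $\mu\geq1$ by one slightly below $1$, and we assume $0<\mu<1$ from now on. Since $H$ commutes with complex conjugation, we may also assume $t>0$.

Let
\[
p_h(y,\eta)=h^2p(y,\eta/h)=\tfrac12|\eta|^2+\tfrac12h^2|y|^2+q(y,\eta),
\]
so that $q=\frac12\sum(a_{jk}-\delta_{jk})\eta_j\eta_k+h^2V$. The flow of $p_h$ is $\phi_s=\Phi^h_{hs}$. The flow of $p_h-q$ is
\[
\phi^0_s(x,\om)=\bigl(x\cos hs+\sigma(s)\om,\ \om\cos hs-hx\sin hs\bigr),\qquad\sigma(s)=h^{-1}\sin hs.
\]
With $m(r)=\jap{r}^{-\mu}$ we have, on any region $|y|\leq C/h$,
\begin{equation}\label{coef}
|\pa^\alpha(a_{jk}(y)-\delta_{jk})|+h^2|\pa^\alpha V(y)|\leq C_\alpha m(|y|)\jap{y}^{-|\alpha|}.
\end{equation}
In Section~4 this will hold with a smaller weight. So we use only that $m$ is positive, even and decreasing in $|r|$, that $m(r/2)\leq Cm(r)$, and that $m(r)\leq C\jap{r}^{-\mu}$ for $|r|=O(1/h)$. Put
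\[
\La(r)=1+\int_0^{|r|}m,\qquad\La=\La(1/h).
\]
Then $\La(r)\leq C\jap{r}^\gamma$ and $\La\leq Ch^{-\gamma}$, and $\La(r)\leq C\La$ for $|r|=O(1/h)$.

We place the observation at $s=0$ and the initial data at $s=-t/h$. Fix $\theta\in(0,\pi)$ with $t\leq\lfloor t/\pi\rfloor\pi+\theta$, and set
\[
s_k=-(k\pi+\theta)/h,\qquad J_k=[s_k,s_{k-1}].
\]
The \emph{window} $J_k$ contains the resonant time $-k\pi/h$. A \emph{tube} is a set
\[
\Sigma_s(R)=\phi^0_s\bigl(\{|x|\leq R\La,\ R^{-1}\leq|\om|\leq R\}\bigr)
\]
with $R$ independent of $h$. For each trajectory $z(s)=(y(s),\eta(s))$ of $p_h$ and each window, we fix a time $s_*$ at which $|y|$ takes its minimum over that window. No regularity of this choice is needed.

\begin{lem}\label{Lloc}
For each $R>1$ there are $R',c>0$ such that the following holds for small $h$. If $z(s)\in\Sigma_s(R)$ for one $s\in J_k$, then $|s_*+k\pi/h|\leq R'\La$ and
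\begin{equation}\label{esc}
z(s)\in\Sigma_s(R'),\qquad\jap{y(s)}\geq c\jap{s-s_*}\qquad\text{for all }s\in J_k.
\end{equation}
\end{lem}

\begin{proof}
Since $\Sigma_{s+\pi/h}=\Sigma_s$, we may take $k=0$. Write $z(s)=\phi^0_s(x(s),\om(s))$. Conservation of energy gives
\[
|\om|^2+h^2|x|^2=|\eta|^2+h^2|y|^2\asymp1.
\]
So $|\dot y|\leq C$, and $|\om|\asymp1$ while $h|x|$ is small. The curve $(x,\om)$ solves Hamilton's equations for $q\circ\phi^0_s$, and $|\sigma(s)|\asymp|s|$ on $J_0$. Hence, while $h|x|$ is small,
\begin{equation}\label{xdot}
|\dot x|\leq Cm(|y|)\bigl(1+|s|/\jap{y}\bigr),\qquad|y|\geq2c_1|s|-|x|.
\end{equation}
It follows that there is $C_1$ with this property, for each fixed $\rho$ and small $h$:
\begin{itemize}
\item[$(*)$] If $|x|\leq\rho\La$ at one point of a component of $J_0\cap\{|s|\geq C_1(\rho+C_1)\La\}$, then $|x|\leq(\rho+C_1)\La$ and $|y|\geq c_1|s|$ on that component.
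\end{itemize}
Indeed, the first conclusion implies the second if $C_1\geq1/c_1$. The second gives $\int|\dot x|\,ds\leq C\La$ with $C$ independent of $\rho$ and $C_1$. A continuity argument then proves $(*)$ if $C_1>C$.

By $(*)$ with $\rho=R$, there is a time $s'$ with $|s'|+|y(s')|\leq C\La$. Hamilton's equations give
\[
\frac{d^2}{ds^2}\frac{|y|^2}2=|\eta|^2+O(h^2|y|^2+\jap{y}^{-\mu})\geq c\qquad\text{if }R_0\leq|y|\leq d_0/h,
\]
for $R_0$ large and $d_0$ small. Choose $d_1>0$ so that $I=[-d_1/h,d_1/h]\subset J_0$ and $|y|\leq d_0/h$ on $I$. Let $s''$ be any minimum point of $|y|$ on $I$. We claim that
\begin{equation}\label{escI}
\jap{y(s)}\geq c\jap{s-s''},\qquad s\in I.
\end{equation}
If $|y(s'')|\geq R_0$, this follows from convexity. Otherwise we use Assumption~A(ii), compactness, and the convergence of $\phi_s$ to the geodesic flow on bounded time intervals. They show that, in each time direction, the trajectory is outside $\{|y|\leq R_0\}$ and moving outward after a bounded time. Convexity applies from then on.

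Taking $s=s'$ in \eqref{escI} gives $|s''|\leq C_2\La$. For $|s|\leq2C_2\La$ we have $|x|\leq|y|+|s||\eta|\leq C\La$. On the rest of $I$, \eqref{xdot} and \eqref{escI} give $|\dot x|\leq Cm(s)$. So $|x|\leq C\La$ on $I$. A second use of $(*)$ gives $|x|\leq C\La$ and $|y|\geq c_1|s|$ on $J_0\setminus I$. Thus $s_*\in I$, we may take $s''=s_*$, and \eqref{esc} follows.
\end{proof}

Consider a trajectory as in the lemma, and put $r=s-s_*$. Near $z(s)$ we use the linear symplectic coordinates $(x,\om)=\phi^0_{-r}(y,\eta)$, and we let $\ell_r=q\circ\phi^0_r$. We have $|\sigma(r)|\leq|r|\leq C\jap{y}$ and $h\leq C/\jap{r}$. Hence \eqref{coef} gives, at the point of the trajectory,
\begin{equation}\label{ell}
|\pa_x^\alpha\pa_\om^\beta\ell_r|\leq C_{\alpha\beta}\,m(r)\jap{r}^{-|\alpha|}.
\end{equation}
For a tangent vector $v$ at $z(s)$, write $(v_x,v_\om)=\phi^0_{-r}v$ and set
\[
|v|^-_s=\begin{cases}|v_x|+\La(r)|v_\om|,&r\leq0,\\ \La(r)^{-1}|v_x|+|v_\om|,&r\geq0.\end{cases}
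\]
Define $|v|^+_s$ by exchanging the two cases. We also put $|v|^\flat=\jap{r}^{-1}|v_x|+|v_\om|$, so that $|v|^\flat\leq C|v|_s^\pm$.

\begin{lem}\label{Lder}
Along the trajectories of Lemma~\ref{Lloc}, for $s\leq s'$ in $J_k$ and $j\geq1$,
\[
\bigl|D^j\phi_{s'-s}(z(s))[v_1,\dots,v_j]\bigr|^-_{s'}\leq C_j\prod_{i=1}^j|v_i|^-_s.
\]
The same holds for the norms $|\cdot|^+$ if $s\geq s'$.
\end{lem}

\begin{proof}
By time reversal it suffices to prove the first statement. We use induction on $j$, with $|v_i|^-_s=1$. Let $w=(w_x,w_\om)$ be the vector to be estimated, viewed as a function of $r=s'-s_*$. Its initial norm is $1$ if $j=1$ and $0$ otherwise. The variational equations for $\ell_r$ and \eqref{ell} give
\[
|\dot w_x|+\jap{r}|\dot w_\om|\leq C_0\,m(r)(|w|^\flat+F).
\]
Here $F=0$ if $j=1$. For $j\geq2$, $F$ is a sum of products of at least two $\flat$-norms of derivatives of lower order.

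For $r\leq0$ we have $|\cdot|^\flat\leq C\La(r)^{-1}|\cdot|^-$, so $F\leq C\La(r)^{-2}$ by induction. Let $G=|w_x|+C_0\La(r)|w_\om|$. Since $\frac d{dr}\La(r)=-m(r)$, the term $C_0m|w_\om|$ cancels in $\dot G$, and
\[
\dot G\leq Cm(r)\jap{r}^{-1}G+Cm(r)\La(r)^{-2}.
\]
The integrals of $m(r)\jap{r}^{-1}$ and $m(r)\La(r)^{-2}$ are bounded. Thus $G\leq C$.

For $r\geq0$ we have $F\leq C$, so $\frac d{dr}|w|^\flat\leq Cm(r)\jap{r}^{-1}(|w|^\flat+1)$. Hence $|w|^\flat\leq C$. Then $|\dot w_x|\leq Cm(r)$, which gives $|w_x|\leq C\La(r)$.
\end{proof}

These norms define our symbol classes. Symbols may depend on $h$ and on time parameters, with uniform bounds. For $K\geq1$ and $s\in J_k$, let $\cC^\pm_s(K)$ consist of the smooth $b$ which are supported in a tube at time $s$ and satisfy
\begin{equation}\label{class}
|D^jb(z)[v_1,\dots,v_j]|\leq C_jK^j\prod_i|v_i|^\pm_s,\qquad j\geq0.
\end{equation}
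The norms are those of the trajectory passing through $z$ at time $s$. By Lemmas \ref{Lloc} and \ref{Lder}, composition with $\phi_{s'-s}$ maps $\cC^-_{s'}(K)$ to $\cC^-_s(K)$ for $s\leq s'$ in one window. It maps $\cC^+_{s'}(K)$ to $\cC^+_s(K)$ for $s\geq s'$.

Let $\cS_s(K)$ consist of the smooth $b$ such that, on $\re^{2n}$,
\[
|\pa_x^\alpha\pa_\om^\beta(b\circ\phi^0_s)|\leq C_{\alpha\beta}K^{|\alpha|+|\beta|}\La^{-|\alpha|}.
\]
This class does not refer to a window. Since $|s_*+k\pi/h|\leq C\La$, the maps $\phi^0_{\pm s_*}$ are uniformly bounded for the norm $\La^{-1}|x|+|\om|$. Therefore, for symbols supported in a tube,
\begin{equation}\label{incl}
\cS_s(K)\subset\cC^\pm_s(K)\subset\cS_s(\La K).
\end{equation}
Passing from one window to the next thus costs one factor $\La$.

We record two more consequences of \eqref{esc}. First, $r$ is bounded where $y$ is bounded, and there $|v|^\pm_s\asymp|v|$. In particular, test symbols belong to $\cC^\pm_{-k\pi/h}(1)$. Second, every $b\in\cC^\pm_s(K)$ satisfies
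\begin{equation}\label{crude}
|\pa_y^\alpha\pa_\eta^\beta b|\leq C_{\alpha\beta}K^{|\alpha|+|\beta|}\jap{y}^{|\beta|},\qquad\supp b\subset\{h|y|+|\eta|\leq C\}.
\end{equation}

\section{Proofs of the propagation theorems}

Conjugation by the harmonic oscillator group and a dilation turn $\cS_s(K)$ into the class $|\pa^\alpha b|\leq C_\alpha K^{|\alpha|}$, with Planck constant $h/\La$. The standard calculus \cite[Chapter 4]{Zw} gives the following facts. Here and below, $M$ denotes exponents that do not depend on the order $L$ of an expansion.
\begin{itemize}
\item[(C1)] Let $b_i\in\cS_s(K_i)$ and $\rho=hK_1K_2/\La\leq1$. Then $b_1\#b_2\in\cS_s(\max(K_1,K_2))$, and the remainder after $L$ terms of its Moyal expansion is $O(\rho^L)$ in this class.
\item[(C2)] If $b\in\cS_s(K)$, then $\|b^w\|\leq C(1+hK^2/\La)^M$.
\item[(C3)] Let $b_1,b_2\in\cS_s(K)$, with $hK^2/\La=O(h^\nu)$ for some $\nu>0$. If $|b_1|\geq c$ on $\supp b_2$, then $b_2^w=Qb_1^w+O(h^\infty)$ with $\|Q\|\leq C$.
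\end{itemize}
For (C1), rescale the variables of $b_1$ and $b_2$ separately in the product formula. This reduces it to the action of $e^{i\rho A(D)}$ on $C_b^\infty(\re^{4n})$, where $A$ is a fixed nondegenerate quadratic form.

We also need products with differential operators.

\begin{lem}\label{Lmoy}
Let $b$ satisfy \eqref{crude} with $hK\leq1$. Let $c(y,\eta)$ be a polynomial of degree at most two in $\eta$, whose coefficients have derivatives of order $\alpha$ bounded by $C_\alpha\jap{y}^{2-|\alpha|}$. Then the remainders after $L\geq2$ terms of the Moyal expansions of $c^wb^w$ and $b^wc^w$ have norm $O(h^{-M}(hK)^L)$.
\end{lem}

\begin{proof}
Let $\bar y=(y+y')/2$. By integration by parts, the kernel of $b^w$ is bounded by
\begin{equation}\label{ker}
C_Lh^{-n}\Bigl(1+\frac{|y-y'|}{hK\jap{\bar y}}\Bigr)^{-L}
\end{equation}
for every $L$. It is supported in $|\bar y|\leq C/h$.

Suppose first that $c=c(y)$, and expand $c(y)$ about $\bar y$. The Taylor polynomial gives the Moyal terms. The remainder is at most $C\jap{\bar y}^2(|y-y'|/\jap{\bar y})^L$. For $|y-y'|\leq\jap{\bar y}$ this is Taylor's formula, and elsewhere it follows by estimating each term separately. With \eqref{ker}, this gives the claim in the Hilbert--Schmidt norm.

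In general, write $c^w=\sum_{|\beta|\leq2}c_\beta(y)(hD)^\beta$. The symbol of $(hD)^\beta b^w$ is given by a finite Moyal expansion and again satisfies \eqref{crude}, so the first case applies. The finitely many resulting terms of order at least $L$ are $O(h^{-2}(hK)^L)$ and supported in $\supp b$. They too have the required Hilbert--Schmidt norm. For $b^wc^w$ we take adjoints.
\end{proof}

Put $U(s)=e^{-ihsH}$ and $\tau_s(B)=U(-s)BU(s)$. The next lemma is an Egorov theorem within one window.

\begin{lem}\label{Lego}
Let $s\leq s'$ belong to $J_k$, and let $b\in\cC^-_{s'}(K)$. Suppose that $\delta=h^2K^3\La$ is $O(h^\nu)$ for some $\nu>0$. Then, uniformly in $s$ and $s'$,
\[
\tau_{s'}(b^w)=\tau_s(\tilde b^w)+O(h^\infty),\qquad\tilde b\in b\circ\phi_{s'-s}+\delta\,\cC^-_s(K).
\]
Moreover, $\tilde b=b\circ\phi_{s'-s}$ on every open set on which the latter is constant. If $s\geq-k\pi/h$, all this holds with $\delta=h^2K^3\La^\gamma$ instead.

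The same statements hold for $\cC^+$, with the inequalities between times reversed.
\end{lem}

\begin{proof}
The Weyl symbol of $P=h^2H$ is $p_h+h^2V_1$, where $V_1=\frac18\sum\pa_j\pa_ka_{jk}$. By Lemma~\ref{Lmoy}, for $e\in\cC^-_s(K)$ the operator $\frac ih[P,e^w]$ has the expansion
\[
H_{p_h}e+\sum_{j\geq1}\mathcal L_je,\qquad
\mathcal L_je=h^{2j}\bigl(\mathcal P_{2j+1}(q,e)+\mathcal P_{2j-1}(V_1,e)\bigr).
\]
Here $\mathcal P_l(c,e)$ is a linear combination of the products $\pa_y^\alpha\pa_\eta^\beta c\cdot\pa_\eta^\alpha\pa_y^\beta e$ with $|\alpha|+|\beta|=l$. The quadratic form $p_h-q$ contributes only to the first term.

The $\mathcal P_l$ are invariant under linear symplectic maps. So near a point $z(s)$ we may compute them in the coordinates $(x,\om)$ of \eqref{ell}, with $r$ frozen. By \eqref{ell} and \eqref{class}, a pair of derivatives $(\pa_x,\pa_\om)$ or $(\pa_\om,\pa_x)$ acting on $(\ell_r,e)$ costs $CK$ if $r\leq0$, and $CK/\La(r)$ if $r\geq0$. A further derivative in a direction $v$ costs $CK|v|^-_s$ on either factor. The function $V_1\circ\phi^0_r$ satisfies \eqref{ell} with an extra factor $\jap{r}^{-2}$. Hence $\mathcal L_je$ satisfies \eqref{class} with the additional factor
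\[
h^{2j}K^{2j+1}m_1(r),\qquad
m_1(r)=\begin{cases}m(r),&r\leq0,\\ m(r)\La(r)^{-3},&r\geq0.\end{cases}
\]
The integral of $m_1$ along a trajectory from $s$ to $s'$ is $O(\La)$. If $s\geq-k\pi/h$, then $r\geq-C\La$ on this interval, and the integral is $O(\La^\gamma)$.

Define $b_0(s)=b\circ\phi_{s'-s}$ and
\[
b_l(s)=\sum_{j=1}^l\int_s^{s'}\bigl(\mathcal L_jb_{l-j}(s'')\bigr)\circ\phi_{s''-s}\,ds''.
\]
We estimate derivatives along each trajectory separately, by Lemma~\ref{Lder}. Induction gives $b_l(s)\in\delta^l\cC^-_s(K)$. For $l\geq1$, $b_l(s)$ vanishes on open sets where $b_0(s)$ is constant.

By construction, $(\pa_s+H_{p_h})b_l=-\sum_j\mathcal L_jb_{l-j}$. Let $B_L(s)=\sum_{l<L}b_l(s)^w$. Since $(hK)^2\leq\delta$, Lemma~\ref{Lmoy} and the Hilbert--Schmidt bound for the uncancelled terms give
\[
\pa_sB_L+\tfrac ih[P,B_L]=O(h^{-M}\delta^L).
\]
We integrate $\pa_s\tau_s(B_L(s))$ over an interval of length $O(1/h)$, and take for $\tilde b$ a Borel sum of the $b_l(s)$. The statement for $\cC^+$ follows by time reversal.
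\end{proof}

We call $\tilde b$ the \emph{transport} of $b$ to time $s$, and $b\circ\phi_{s'-s}$ its principal part. By \eqref{incl}, transports can be iterated:
\begin{itemize}
\item[(T)] If $(3i+1)\gamma<2$, a symbol in $\cC^-(1)$ can be transported into the $i$-th earlier window. There the transport and its principal part belong to $\cC^-_s(\La^i)\subset\cS_s(\La^{i+1})$, and differ by a positive power of $h$ in that class. The same holds for $\cC^+(1)$ and later windows.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
The time $s=-t/h$ lies in $J_k$ for some $k\leq N$. By (T), a test symbol $f$ at time $0$ has a transport $\tilde f$ to this time, and
\[
\|f^wu(t)\|=\|\tilde f^wu_0\|+O(h^\infty).
\]
Both $\tilde f$ and $f\circ\Phi^h_t$ belong to $\cS_s(K)$ with $K=\La^{N+1}$. They differ by $o(1)$, and $\supp\tilde f\subset\supp(f\circ\Phi^h_t)$. Since $hK^2/\La=O(h^{1-(2N+1)\gamma})$, we can use (C3).

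Let $f(z_0)\neq0$, and choose a test symbol $g$ supported in $\{f\neq0\}$ with $g(z_0)\neq0$. By (C3), $\tilde f^wu_0=O(h^\infty)$ implies $(g\circ\Phi^h_t)^wu_0=O(h^\infty)$. Likewise, $(f\circ\Phi^h_t)^wu_0=O(h^\infty)$ implies $\tilde g^wu_0=O(h^\infty)$. These are the two implications of the theorem.
\end{proof}

To reach $T_\mu$, we transport two symbols toward each other. One of them may leave the range in which (C2) gives uniform bounds, but a fixed polynomial loss does no harm.

\begin{lem}\label{Lmid}
Let $j\geq1$ and $j\gamma<1$. Let $f$ be a test symbol at time $0$, let $b\in\cS_{s_{j-1}}(\La)$ be supported in a tube, and put $B=\tau_{s_{j-1}}(b^w)$.

(i) The symbols $f$ and $b$ have transports $\tilde f\in\cS_s(K_1)$ and $\tilde b\in\cS_s(K_2)$ to a common time $s$, where $K_1\leq K_2$ and $hK_1K_2/\La=h\La^j$.

(ii) If $g$ is a test symbol equal to $1$ near $\supp f$, then $f^wB(1-g^w)=O(h^\infty)$.

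(iii) We have $\|B\|\leq C$, and $\|[f^w,B]\|=O(h^{1-j\gamma-\nu})$ for every $\nu>0$.
\end{lem}

\begin{proof}
Take $s=s_k$ with $k=\lfloor(j-1)/2\rfloor$. Then $K_1=\La^{k+1}$ and $K_2=\La^{j-k}$. Lemma~\ref{Lego} is used only with $K\leq\La^{\lfloor j/2\rfloor}$. This is allowed because $(3\lfloor j/2\rfloor+1)\gamma\leq2j\gamma<2$. So (i) holds.

Put $\rho=h\La^j=O(h^{1-j\gamma})$. The terms of the expansion of $\tilde f\#\tilde b$ are supported in $\supp\tilde f$, and $\tilde g=1$ near this set. Two applications of (C1), followed by (C2), give (ii).

The bound on $B$ follows from (C2), since $h\La\leq C$. By (C1), each Moyal commutator with $\tilde f$ maps $\cS_s(K_2)$ to $\rho\,\cS_s(K_2)$. Hence $\|\mathrm{ad}_{f^w}^LB\|\leq C_Lh^{-M}\rho^L$ for all $L$. We apply the Landau--Kolmogorov inequality
\[
\|F'\|_\infty\leq C_L\|F\|_\infty^{1-1/L}\|F^{(L)}\|_\infty^{1/L}
\]
on $\re$ to the matrix elements of $F(\lambda)=e^{i\lambda f^w}Be^{-i\lambda f^w}$. This gives $\|[f^w,B]\|\leq C_Lh^{-M/L}\rho$, and $L$ is arbitrary.
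\end{proof}

The last preparation is a rough localization, valid for every $t$. For a test symbol $\chi$, define $\chi_s\in\cS_s(1)$ by $\chi_s\circ\phi^0_s(x,\om)=\chi(x/\La,\om)$. Let $W$ be as in Theorem~\ref{T3}, with any $\kappa\in[0,1)$. The argument for \eqref{ell} gives $|\pa_x^\alpha\pa_\om^\beta(W\circ\phi^0_r)|\leq Ch^{-\kappa}\jap{r}^{-|\alpha|}$ along the trajectories in a tube. Hence
\begin{equation}\label{Wclass}
h^\kappa W\chi_s\in\cC^+_s(1)\cap\cC^-_s(1).
\end{equation}

\begin{lem}\label{Lcut}
Let $\Omega\subset\re^{2n}\setminus0$ be compact. There is a test symbol $\chi$ such that, for $-t/h\leq s\leq0$, we have $\chi_s=1$ near $\phi_s(\Omega)$ and
\[
f^w\tau_s(1-\chi_s^w)=O(h^\infty),\qquad f^w\tau_s\bigl(W-(W\chi_s)^w\bigr)=O(h^\infty).
\]
Here $f$ is any test symbol supported in $\Omega$, and the estimates are uniform in $s$.
\end{lem}

\begin{proof}
By Lemma~\ref{Lloc}, $\phi_s(\Omega)$ stays in a tube. For $s\in[s_0,0]$, the transport of $f$ belongs to $\cS_s(\La)$ and is supported in a tube. So the first estimate holds there by (C1), for every $\chi$ equal to $1$ on a sufficiently large compact set. In particular, $f^w=f^w\tau_{s_0}(\chi_{s_0}^w)+O(h^\infty)$. We now transport $\chi_{s_0}\in\cC^-_{s_0}(1)$ through $J_1$ and enlarge $\chi$. Finitely many such steps prove the first estimate.

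Let $\chi'$ be a cutoff obtained in this way, so that $A=f^wU(-s)(1-(\chi'_s)^w)$ is $O(h^\infty)$. Since $\jap{y}^2\leq C(H+C)$, the norm of $A\jap{y}$ is polynomially bounded in $1/h$. By H\"older's inequality,
\[
\|AW\|\leq C\|A\|^{1-\kappa}\|A\jap{y}\|^\kappa=O(h^\infty).
\]
Take $\chi=1$ near $\supp\chi'$. By Lemma~\ref{Lmoy} and (C1), the operators $(\chi'_s)^wW$ and $(\chi'_s)^w(W\chi_s)^w$ have the same expansion, so they differ by $O(h^\infty)$. The second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t=N\pi$. Take test symbols $f_1$ at time $0$ and $f_0$ at time $-t/h$. The transport of $f_0$ to $s_{N-1}$ belongs to $\cS_{s_{N-1}}(\La)$. So Lemma~\ref{Lmid}(i) gives transports $\tilde f_1,\tilde f_0$ to a common time. Up to unitary factors,
\[
A=f_1^we^{-itH}f_0^w\quad\text{equals}\quad(\tilde f_1\#\tilde f_0)^w+O(h^\infty),
\]
and (C1) applies with $\rho=O(h^{1-N\gamma})$. The error is also $O(h^\infty)$ in the Hilbert--Schmidt norm, because each pseudodifferential factor has polynomially bounded Hilbert--Schmidt norm.

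(i) The kernel of $A$ is $f_1^w(x,hD_x)f_0^w(y,-hD_y)E(t)$. Thus $(z_1,z_0)\notin\WF'(E(t))$ if and only if $\|A\|_{HS}=O(h^\infty)$ for some $f_0,f_1$ with $f_i(z_i)\neq0$.

Suppose $(z_1,z_0)\notin\Gamma_N$. If the supports of the $f_i$ are small, then $\tilde f_1$ and $\tilde f_0$ have disjoint supports for small $h$. Hence $\|A\|=O(h^\infty)$. The trace norm of $A$ is $O(h^{-n})$, so $\|A\|_{HS}=O(h^\infty)$ too.

Suppose $(z_1,z_0)\in\Gamma_N$ and $f_i(z_i)\neq0$. Along a sequence $h\to0$ there are points where $|\tilde f_1\tilde f_0|\geq2c$, and hence $|\tilde f_1\#\tilde f_0|\geq c$. The gradient of this symbol is polynomially bounded. So its $L^2$ norm, and with it $\|A\|_{HS}$, is at least a fixed power of $h$ along the sequence.

It remains to exclude points of $\WF'(E(t))$ at which one covector vanishes. By Lemma~\ref{Lcut},
\[
f_1^we^{-itH}=f_1^we^{-itH}\chi^w_{-t/h}+O(h^\infty),
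\]
and $\chi_{-t/h}$ is supported in $|\eta|\geq c$. So $A=O(h^\infty)$ for every $f_0\in C_0^\infty(\re^{2n})$ supported in $|\eta|<c$. The other case follows because the kernel $E(t)$ is symmetric.

(ii) Let $z_0\notin\WF(u_0)$, and choose $f_0=1$ near $z_0$ with $f_0^wu_0=O(h^\infty)$. If $f_1$ is supported close to $z_1$, then $f_0=1$ near $\Phi^h_{-t}(\supp f_1)$ for small $h$. Hence $\tilde f_0=1$ near $\supp\tilde f_1$, and (C1) gives $f_1^we^{-itH}(1-f_0^w)=O(h^\infty)$. Thus $z_1\notin\WF(u(t))$. The converse follows by exchanging the two times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $z_0$ and a compact neighborhood $\Omega$ of it. Take $\chi$ from Lemma~\ref{Lcut}, and put
\begin{equation}\label{Bs}
B_s=\tau_s((W\chi_s)^w).
\end{equation}
This operator is self-adjoint. Let $s\in J_j\cap[-t/h,0]$, with $0\leq j\leq N$. By \eqref{Wclass}, we can transport $h^\kappa W\chi_s$ forward to $s_{j-1}$ if $j\geq1$, and backward to $s_0$ if $j=0$. So, up to $O(h^\infty)$, Lemma~\ref{Lmid} applies to $h^\kappa B_s$ with the index $\max(j,1)\leq N$. Fix $\nu$ with $0<\nu<1-N\gamma-\kappa$. For test symbols $f,g$ supported in $\Omega$, with $g=1$ near $\supp f$, we obtain
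\begin{equation}\label{key}
f^w\tau_s(W)=B_sf^w+[f^w,B_s]g^w+O(h^\infty),\qquad\|[f^w,B_s]\|=O(h^\nu).
\end{equation}

Let $v(s)=U(-s)e^{-i(t+hs)(H+W)}u_0$. Then $v(-t/h)=e^{-itH}u_0$ and $v(0)=e^{-it(H+W)}u_0$. The operators $H$ and $H+W$ have the same domain, and for $u_0$ in it, $v'=-ih\tau_s(W)v$. The term $B_sf^w$ in \eqref{key} does not change $\|f^wv\|$. Hence, for $s,s'\in[-t/h,0]$,
\[
\|f^wv(s)\|\leq\|f^wv(s')\|+Ch^\nu\sup_{s''}\|g^wv(s'')\|+O(h^\infty)\|u_0\|.
\]
By density this holds for all $u_0\in L^2$. Let $s'$ be either endpoint, and suppose $z_0\notin\WF(v(s'))$. Induction on $L$ gives $\sup_s\|f^wv(s)\|=O(h^{L\nu})$ for all test symbols $f$ supported in a small open neighborhood of $z_0$. So $z_0$ is not in the wave front set at the other endpoint.
\end{proof}

\section{Beyond the Ehrenfest time}

We now prove Theorem~\ref{T4}. Let $N=\lfloor t/\pi\rfloor$. Since $t\geq T_\mu$, we have $N\geq2$ and $\mu\leq1-1/N$. Assumption~A becomes stronger as $\mu$ increases, so we may take
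\[
\mu=1-1/N,\qquad\gamma=1/N.
\]
Let $\psi\geq0$ be a small multiple of a radial function in $C_0^\infty(\{|x|<1\})$, with $\psi(0)>0$. For $0<\e\leq1$, put
\[
a_{11}=1+x_2^2\psi(x),\qquad V=\tfrac\e2x_2^2\jap{x}^{-\mu},\qquad W=e^{x_2}\psi(x),
\]
and let $a_{jk}=\delta_{jk}$ for the other indices. Since $\psi$ is small, $\frac d{dt}(x\cdot\xi)\geq\frac12|\xi|^2$ along geodesics. So Assumption~A holds.

For both $V$ and $V+W$, the estimate \eqref{coef} holds uniformly in $\e$ with
\[
m(r)=\jap{r}^{-2}+\e h^\mu.
\]
We use this weight from now on. The constants of Section~2 are then independent of $\e$. So are the cutoff $\chi$ and the symbol bounds for the principal parts of transports. The notation $o(1)$ refers to $h\to0$ with $\e$ fixed. We have
\begin{equation}\label{crit}
\La=(1+o(1))\e h^{-1/N},\qquad h\La^N=\e^N+o(1).
\end{equation}

The symbol $q$ vanishes to second order on $y_2=0$. Hence the trajectory through $z_0=(0,e_1)$ is $\phi_s(z_0)=(\sigma(s)e_1,\cos(hs)e_1)$. We first show that it is as unstable as Section~2 permits. Put
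\[
b_0=\int_{J_N\cap[-t/h,0]}W\circ\phi_s\,ds.
\]

\begin{lem}\label{Ljac}
There is $c>0$, independent of $\e$, such that $\pa_{\eta_2}b_0(z_0)\geq c\La^N$ for small $h$.
\end{lem}

\begin{proof}
The linearized flow preserves the $(y_2,\eta_2)$-plane. The function $Y(s)=\pa y_2(s)/\pa\eta_2(0)$ satisfies $Y(0)=0$, $Y'(0)=1$ and
\[
Y''+(h^2+Q)Y=0,\qquad Q=\psi(\sigma e_1)\cos^2hs+\e h^2\jap{\sigma}^{-\mu}.
\]
The coefficient $Q$ has period $\pi/h$.

On $[-2,2]$ the equation tends to $Y''+\psi(se_1)Y=0$. Let $Y_0$ solve this limit equation with $Y_0(2)=1$ and $Y_0'(2)=0$. Since $\psi$ is small, $Y_0>0$ on $[-2,2]$, and so $Y_0'(-2)=\int\psi(se_1)Y_0\,ds>0$. For the same reason $Y'(-2)$ has a positive limit, while $Y(-2)$ is bounded.

On $[-\pi/h+2,-2]$, write a solution as $(Y,Y')=\phi^0_s(\La X,\om)$. Then
\[
\dot X=Q\sigma\cos(hs)X+\La^{-1}Q\sigma^2\om,\qquad
\dot\om=-\La Q\cos^2(hs)X-Q\sigma\cos(hs)\om.
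\]
On this interval $Q=\e h^2\jap{\sigma}^{-\mu}$, so
\[
\int Q|\sigma|\,ds=o(1),\qquad\La\int Q\,ds=o(1),\qquad
\La^{-1}\int Q\sigma^2ds\to c_\mu=\int_0^\pi(\sin\vartheta)^{2-\mu}d\vartheta.
\]
Thus the backward transfer matrix tends to that of $(X,\om)\mapsto(X-c_\mu\om,\om)$. Consequently, any solution with $|Y(-2)|\leq C|Y'(-2)|$ satisfies
\[
Y(-\tfrac\pi h+2)=(c_\mu+o(1))\La Y'(-2),\qquad|Y'(-\tfrac\pi h+2)|\leq C|Y'(-2)|.
\]

We alternate these two steps $N$ times, using $\La\to\infty$. The result is
\[
Y(-N\pi/h+r)=c'\La^N(Y_0(r)+o(1)),\qquad|r|\leq2,
\]
with $c'>0$ independent of $\e$. On the $y_1$-axis, $\pa_2W=\psi$. So $\pa_{\eta_2}b_0(z_0)=\int\psi(\sigma(s)e_1)Y(s)\,ds$. The integrand is nonnegative, and the domain includes $0\leq r\leq1$ because $t\geq N\pi$. The lemma follows.
\end{proof}

Fix test symbols $g$ and $f$, with $g=1$ near $z_0$ and $f=y_2$ near $\supp g$. Take $\chi$ from Lemma~\ref{Lcut} for $\Omega=\supp f\cup\supp g$. With $B_s$ as in \eqref{Bs}, set
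\[
I(s)=\int_{-t/h}^s\tau_{s'}(W)\,ds',\qquad I=I(0),\qquad B^{(j)}=\int_{J_j\cap[-t/h,0]}B_s\,ds.
\]

\begin{lem}\label{Lcomm}
We have $\sup_s\|I(s)g^w\|=O(1)$. If $\e$ is small enough, then
\[
\liminf_{h\to0}\|g^w[f^w,I]g^w\|>0.
\]
\end{lem}

\begin{proof}
For $s\in J_j$, transport $W\chi_s$ to $s_{j-1}$, or to $s_0$ if $j=0$. The result is bounded in $\cS(\La)$. At a given point it vanishes with all derivatives unless the corresponding trajectory has $|y(s)|\leq1$. By \eqref{esc}, this confines $s$ to an interval of bounded length. So the integral of the transported symbols over any subinterval of $J_j$ is bounded in $\cS(\La)$. Now (C2) and Lemma~\ref{Lcut} give the first claim.

It also follows that Lemma~\ref{Lmid}(iii) applies to $B^{(j)}$ for $j<N$, and so $\|[f^w,B^{(j)}]\|\to0$. By Lemma~\ref{Lcut}, it remains to bound $g^w[f^w,B^{(N)}]g^w$ from below. We transport $f$, $g$ and the symbol of $B^{(N)}$ to a common time $s^\circ$, and call the results $\tilde f,\tilde g,\tilde b$.

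If $N=2k+1$, take $s^\circ=s_k$. This is allowed since $(3k+1)\gamma<2$. All three symbols belong to $\cS_{s^\circ}(\La^{k+1})$.

If $N=2k$, take $s^\circ=-k\pi/h$. In the last window we use Lemma~\ref{Lego} with $\delta=h^2\La^{3k+\gamma}$. This is allowed since $(3k+\gamma)\gamma=\frac32+\gamma^2<2$. Then $\tilde f,\tilde g\in\cC^-_{s^\circ}(\La^k)$ and $\tilde b\in\cC^+_{s^\circ}(\La^k)$. On $|y|\leq2$, their derivatives of order $l$ are $O(\La^{kl})$. We shall test on a Gaussian of width $h^{1/2}$ centered at $y=0$. By \eqref{ker}, multiplying the three symbols by a cutoff in $y$, equal to $1$ on $|y|\leq1$ and supported in $|y|\leq2$, changes the matrix element by $O(h^\infty)$. We do so.

In both cases, a linear change of variables now gives symbols with bounded derivatives of all orders, quantized with Planck constant $\hbar=h\La^N$. The bounds for their principal parts are independent of $\e$, and the corrections are $o(1)$ with all derivatives. Let $\varphi$ be the normalized Gaussian coherent state for these variables, centered at $\phi_{s^\circ}(z_0)$. The standard calculus gives
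\[
\bigl|\langle\tilde g^w[\tilde f^w,\tilde b^w]\tilde g^w\varphi,\varphi\rangle\bigr|
\geq h\,|\{f,b_0\}(z_0)|-C\hbar^{3/2}-o(1),
\]
with $C$ independent of $\e$. Here we used the invariance of the Poisson bracket under $\phi_{s^\circ}$, and that $\chi_s=1$ near $\phi_s(z_0)$. Since $f=y_2$ near $z_0$, Lemma~\ref{Ljac} and \eqref{crit} bound the right side from below by $c\e^N-C\e^{3N/2}-o(1)$. For small $\e$ this has a positive limit.
\end{proof}

We fix such an $\e$, and put $\cV=e^{-it(H+W)}e^{itH}$. Its first Born approximation is $1-ihI$.

\begin{lem}\label{Lborn}
We have $g^w(\cV-1+ihI)g^w=O(h^{3/2})$.
\end{lem}

\begin{proof}
The unitary operators $\cV(s)=U(-s)e^{-i(t+hs)(H+W)}e^{itH}$ satisfy
\[
\cV'(s)=-ih\tau_s(W)\cV(s),\qquad\cV(-t/h)=1,\qquad\cV(0)=\cV.
\]
Hence
\[
\frac d{ds}\bigl(\cV(s)^*(1-ihI(s))\bigr)=h^2\cV(s)^*\tau_s(W)I(s).
\]
Integrating and using Lemma~\ref{Lcomm}, we get $(\cV(s)-1)g^w=O(h)$ uniformly in $s$. The operator to be estimated is
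\[
-ih\int_{-t/h}^0g^w\tau_s(W)(\cV(s)-1)g^w\,ds.
\]
Since $W\geq0$, we have $\int\|\tau_s(W)^{1/2}g^wv\|^2ds=\langle Ig^wv,g^wv\rangle\leq C\|v\|^2$. By the Cauchy--Schwarz inequality, the norm is at most $Ch(h^2\cdot t/h)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Given $z$, let $\tilde z(s)=(\tilde y(s),\tilde\eta(s))$ be the trajectory of $p_h+h^2W$ with $\tilde z(-t/h)=\phi_{-t/h}(z)$. Put $\Psi_s=\phi_{-s}(\tilde z(s))$. Then $\Psi_{-t/h}=z$ and $\Psi_0=\tilde\Phi^h_t\circ\Phi^h_{-t}(z)$. For any test symbol $e$,
\[
\frac d{ds}e(\Psi_s)=h^2\{W\circ\phi_s,e\}(\Psi_s).
\]
The bracket is $O(\La^N)$. To see this, insert the cutoff $\chi_s$ for $\Omega=\supp e$, and move both functions by the classical flow to a common time as in Lemma~\ref{Lmid}(i). This uses only Section~2, and needs no restriction on $j\gamma$.

The bracket vanishes unless $\Psi_s\in\supp e$ and $|\tilde y(s)|\leq1$. The first condition puts $\tilde z(s)$ in a fixed tube. By Lemma~\ref{Lloc} for $V+W$, the set of such $s$ has bounded measure. Hence $e(\Psi_0)-e(z)=O(h^2\La^N)=O(h)$, uniformly in $z$. Since $e$ is arbitrary, (i) follows.

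(ii) We claim that $\zeta_1\cV\zeta_2v\notin C^\infty$ for some $v\in L^2$ and some $\zeta_1,\zeta_2\in C_0^\infty(\re^n)$ with disjoint supports. Then $u_0=e^{itH}\zeta_2v$ has the required properties.

Suppose the claim is false. By the closed graph theorem, each such $\zeta_1\cV\zeta_2$ is bounded from $L^2$ to every Sobolev space. Since $g$ vanishes near $\eta=0$, we get $g^w\zeta_1\cV\zeta_2=O(h^\infty)$. Put $T=g^wIg^w$, which is uniformly bounded by Lemma~\ref{Lcomm}. Lemma~\ref{Lborn} and the pseudolocality of $g^w$ give
\begin{equation}\label{ploc}
\|\zeta_1T\zeta_2\|\to0\qquad\text{whenever }\supp\zeta_1\cap\supp\zeta_2=\emptyset.
\end{equation}

We now argue as in Kasparov's lemma. Choose a real $\zeta\in C_0^\infty(\re^n)$ equal to $1$ near the projection of $\supp g$. Put $F=y_2\zeta$ and $T'=\zeta T\zeta=T+O(h^\infty)$. For $d>0$, let $\Pi_l$ be multiplication by the indicator function of $\{ld\leq F<(l+1)d\}$. Only finitely many $\Pi_l$ are nonzero, and $F_d=\sum_lld\,\Pi_l$ satisfies $\|F-F_d\|\leq d$. By \eqref{ploc}, $\|\Pi_lT'\Pi_{l'}\|\to0$ if $|l-l'|\geq2$. Hence
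\[
[F_d,T']=d\sum_l(\Pi_{l+1}T'\Pi_l-\Pi_lT'\Pi_{l+1})+o(1).
\]
By orthogonality, the sum has norm at most $2\|T'\|$. So $\|[F,T]\|\leq4d\|T'\|+o(1)$. Since $d$ is arbitrary, $\|[F,T]\|\to0$.

On the other hand, $[F,g^w]=O(h)$ and $\|Ig^w\|=O(1)$, and $F=f$ near $\supp g$. Therefore
\[
[F,T]=g^w[f^w,I]g^w+O(h).
\]
This contradicts Lemma~\ref{Lcomm}, and the claim is proved.
\end{proof}

\end{document}
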